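\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\dot{B}}
\newcommand{\De}{\dot{\Delta}}
\newcommand{\LL}{\tilde{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\operatorname{div}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{Non-existence and norm inflation for the Oldroyd-B model in the critical Besov spaces}
\author{Claude}
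\date{Autonomous unpublished manuscript}
\maketitle\noindent{\hrulefill}

{\bf Abstract:} Li, Yu and Zhu \cite{LYZ} showed that the solution map of a corotational Oldroyd-B model is discontinuous in $\B^{d/p-1}_{p,r}(\R^d)\times\B^{d/p}_{p,r}(\R^d)$ when $r>1$. We prove that solutions in these spaces may fail to exist at all. For the full Oldroyd-B system with $d\geq2$, and for every $(p,r)$ with $r>1$ or $p=\infty$, there are arbitrarily small data that have no solution on any time interval, and smooth solutions exhibit norm inflation. If $p<\infty$, non-existence is generic in the sense of Baire. In $H^{d/2-1}\times H^{d/2}$, and in a range of Besov spaces around it, no auxiliary condition is imposed on the solution. In the other cases the velocity is taken in one of the usual parabolic classes. For $p<\infty$ the non-existence results also hold for the non-resistive MHD equations.

\noindent{\hrulefill}

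\section{Introduction}
We study the incompressible Oldroyd-B system in dimension $d\geq2$:
\begin{equation}\label{ob}
\begin{cases}
\pa_tu+u\cdot\na u-\Delta u+\na\mathrm{p}=\mu_1\D\tau,\\
\pa_t\tau+u\cdot\na\tau+\alpha\tau+Q(\na u,\tau)=\mu_2\mathbb{D}(u),\\
\D u=0,\qquad (u,\tau)|_{t=0}=(u_0,\tau_0),
\end{cases}\qquad t>0,\ x\in\R^d.
\end{equation}
Here $u$ is the velocity, $\mathrm p$ is the pressure, and the symmetric matrix $\tau$ is the elastic stress. We write $(\na u)_{ij}=\pa_iu_j$ and denote by $\mathbb D(u)$ and $\omega$ the symmetric and skew parts of $\na u$. The bilinear term is
$$
Q(\na u,\tau)=\tau\omega-\omega\tau+\beta\big(\mathbb D(u)\tau+\tau\mathbb D(u)\big).
$$
The parameters $\mu_1>0$, $\mu_2\geq0$, $\alpha\geq0$ and $\beta\in[-1,1]$ are arbitrary and fixed. The choice $\mu_1=1$, $\mu_2=\alpha=\beta=0$ is the model of \cite{LYZ}, which we call the reduced model.

For $n\in\mathbb N$, the \emph{zoom of level $n$} is the change of unknowns
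\begin{equation}\label{zoom}
(u,\tau)\longmapsto\big(2^{-n}u(4^{-n}t,2^{-n}x),\ \tau(4^{-n}t,2^{-n}x)\big).
\end{equation}
It leaves \eqref{ob} unchanged, except that $(\mu_1,\alpha)$ becomes $4^{-n}(\mu_1,\alpha)$. It also preserves the norm of the critical space
$$
\E_{p,r}:=\big\{(u,\tau)\in\B^{\frac dp-1}_{p,r}(\R^d)\times\B^{\frac dp}_{p,r}(\R^d):\ \D u=0,\ \tau=\tau^\top\big\}.
$$
All functions in this paper are real-valued.

\subsection{A review of related results}
Strong solutions of \eqref{ob} go back to Guillop\'e and Saut \cite{GS}. Lions and Masmoudi \cite{LM} built global weak solutions for $\beta=0$. The theory in critical spaces began with Chemin and Masmoudi \cite{CM}. For the reduced model, De Anna and Paicu \cite{AP} proved local existence and uniqueness in $\E_{p,1}$ when $d\geq3$ and $p<2d$. The result that we improve concerns $r>1$.

\begin{theorem}[\cite{LYZ}]\label{old}
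Let $d\geq2$, $1\leq p\leq\infty$ and $1<r\leq\infty$. The reduced model has smooth solutions $(u^n,\tau^n)$, with Schwartz data tending to zero in $\E_{p,r}$, such that $\|\tau^n(T_n)\|_{\B^{d/p}_{p,r}}\geq c_0>0$ for some times $T_n\to0$.
\end{theorem}

More is known for the closely related non-resistive MHD equations
\begin{equation}\label{mhd}
\begin{cases}
\pa_tu+u\cdot\na u-\Delta u+\na\mathrm p=\D(b\otimes b),\\
\pa_tb+u\cdot\na b=b\cdot\na u,\qquad \D u=\D b=0.
\end{cases}
\end{equation}
For $r=1$, Ye, Luo and Yin \cite{YLY} obtained local existence for all $p<\infty$ and well-posedness for $p\leq2d$. See Guo \cite{G} for more recent well-posedness results with $r=1$ and finite $p$. For $r>1$, Chen, Nie and Ye \cite{CNY} proved norm inflation, in particular in $H^{d/2-1}\times H^{d/2}$. Ban, Guo and Guo \cite{BGG} proved magnetic norm inflation at the endpoint $(p,r)=(\infty,1)$. Norm inflation at other Sobolev regularities is due to Wan, Ye and Yin \cite{WYY} and Y.~Wang \cite{WY}. For the Navier--Stokes equations in $\B^{-1}_{\infty,r}$, see \cite{BoP,W}.

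These ill-posedness theorems concern sequences of smooth solutions. They leave open whether a given datum in the critical space has a solution that stays there. Negative answers are known for some inviscid equations \cite{BL,CMZ}. To our knowledge, none was known for \eqref{ob} or \eqref{mhd} in the critical spaces. The usual way to get one is to glue inflating solutions together and invoke uniqueness, but no uniqueness theorem is available in $\E_{p,r}$ for $r>1$.

\subsection{Main Results}
We first say which solutions will be ruled out. The norms of $\LL^1_T$ and of the Koch--Tataru space $X_T$ are recalled in Section \ref{sec2}.

\begin{definition}\label{def}
An $\E_{p,r}$-solution on $[0,T]$ is a pair $(u,\tau)\in L^\infty(0,T;\E_{p,r})$ that is continuous from $[0,T]$ into $\mathcal D'(\R^d)$, takes the initial value $(u_0,\tau_0)$, solves \eqref{ob} in the sense of distributions, and meets the following requirement.
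\begin{itemize}
\item[\rm(A)] If $p\leq d$ and $r\leq2$, or if $p<d$ and $d\geq3$, nothing more is required.
\item[\rm(B)] In the other cases with $p<\infty$, we require $u\in\LL^1_T(\B^{d/p+1}_{p,\infty})$.
\item[\rm(C)] If $p=\infty$, we require $\tau\in L^\infty_T(BMO)$, $\na u\in L^1_T(L^2_{\rm loc})$, the Duhamel formula for $u$, and one of
$$
{\rm(C1)}\quad u\in L^1_T(\B^1_{\infty,1}),\qquad\qquad{\rm(C2)}\quad u\in X_T\ \text{ and }\ \lim_{t\to0}\|u\|_{X_t}=0.
$$
\end{itemize}
\end{definition}

The momentum equation is tested against divergence-free fields only, so for $p<\infty$ nothing is assumed about the pressure. In case (A), $u$, $\tau$ and $\na\tau$ belong to $L^\infty_T(L^2_{\rm loc})$, and $Q(\na u,\tau)$ is defined through the identity $\tau\,\pa_iu_j=\pa_i(u_j\tau)-u_j\pa_i\tau$. In cases (B) and (C) all the products are locally integrable. These facts are checked in the proof of Proposition \ref{local}. Some condition is needed outside (A) to give the products a meaning. Condition (B) is the weakest maximal regularity bound in the Besov scale. Condition (C1) is its natural counterpart for $(p,r)=(\infty,1)$, and the $BMO$ bound in (C) is automatic if $r\leq2$.

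For $p<\infty$, let $\E^*_{p,r}$ be the Banach space $\{(u,\tau)\in\E_{p,r}:\tau\in L^p\}$. The $L^p$ norm is added only to make the space complete.

\begin{theorem}[Non-existence]\label{th1}
Let $d\geq2$ and $(p,r)\in[1,\infty]^2$, with $r>1$ or $p=\infty$. There are data of arbitrarily small norm in $\E_{p,r}$ for which \eqref{ob} has no $\E_{p,r}$-solution on $[0,T]$, whatever $T>0$. Moreover:
\begin{itemize}
\item[\rm(i)] If $r>1$, the data can be taken compactly supported, smooth away from the origin, and arbitrarily small in $\B^{d-1}_{1,1}\times\B^d_{1,r}$, with $\tau_0$ positive semidefinite.
\item[\rm(ii)] If $r>1$ and $p<\infty$, the data that have an $\E_{p,r}$-solution on some time interval form a meagre subset of $\E^*_{p,r}$. For $p=r=2$, the same is true in $H^{d/2-1}\times H^{d/2}$.
\end{itemize}
\end{theorem}

The next theorem needs no choice of solution class. It replaces the constant $c_0$ of Theorem \ref{old} by infinity, allows all values of the parameters, and adds the endpoint $(p,r)=(\infty,1)$.

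\begin{theorem}[Norm inflation]\label{th2}
Let $d\geq2$ and $(p,r)\in[1,\infty]^2$, with $r>1$ or $p=\infty$. There are Schwartz data $(u^n_0,\tau^n_0)$ and times $T_n\to0$ such that the smooth solution $(u^n,\tau^n)$ of \eqref{ob} exists on $[0,T_n]$ and
$$
\|(u^n_0,\tau^n_0)\|_{\E_{p,r}}\to0,\qquad\|\tau^n(T_n)\|_{\B^{d/p}_{p,r}}\to\infty.
$$
If $r>1$, the data tend to zero in $\B^{d-1}_{1,1}\times\B^d_{1,r}$, and $\|\tau^n(T_n)\|_{\B^0_{\infty,\infty}}\to\infty$.
\end{theorem}

For \eqref{mhd} we use the same definitions, with a divergence-free field $b$ in place of $\tau$.

\begin{theorem}\label{th3}
Let $d\geq2$, $1\leq p<\infty$ and $1<r\leq\infty$. Then Theorem \ref{th1}, without the sign condition in {\rm(i)}, holds for \eqref{mhd}.
\end{theorem}

\begin{remark}
The pair $p=r=2$ falls under {\rm(A)} in every dimension. Thus, for generic data in $H^{d/2-1}\times H^{d/2}$, neither \eqref{ob} nor \eqref{mhd} has a distributional solution in $L^\infty(0,T;H^{d/2-1}\times H^{d/2})$. Weak solutions of lower regularity, such as those of \cite{LM}, are not excluded, but they must leave this class immediately.
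\end{remark}

\begin{remark}
The only pairs that Theorems \ref{th1} and \ref{th2} leave out are $r=1$, $p<\infty$, which is where the positive results recalled above lie. For $p=\infty$ we make no genericity claim, and our non-existence example for $(p,r)=(\infty,1)$ does not decay at infinity.
\end{remark}

\subsection{Main Idea}
Suppose that a solution exists, and apply the zoom of level $n$. On the unit ball, the stress is then a constant matrix $m(t)$ plus a function of size $O(1)$. For $r>1$ the critical norm does not control $m$, which may be large. In a weak sense, the stress equation reads
$$
\pa_t(\tau-m)=-Q(\na u,m)+O(1).
$$
Since $\tau-m$ stays bounded, so does $\int_0^tQ(\na u,m)\dd s$. The momentum equation, on the other hand, prevents a suitable average $g(t)$ of $\na u$ from changing faster than a power of $t$. Comparing these two facts gives
\begin{equation}\label{idea}
|Q(g(0),m(0))|\leq C(1+|m(0)|)^\theta\qquad\text{with }\theta<1,
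\end{equation}
uniformly in $n$. This inequality involves the initial data only. Its left side is bilinear and its right side is sublinear, so most data violate it. No uniqueness or stability theorem for \eqref{ob} enters the argument.

\begin{remark}
The pairing of one velocity packet with a field made large at a point by a harmonic series is taken from \cite{CNY,LYZ}. The new ingredient is the constraint \eqref{idea} on arbitrary solutions. Necessary conditions for solvability are a classical tool for semilinear heat equations \cite{BP}. At the endpoint $(p,r)=(\infty,1)$ we use an interaction from high to low frequencies, as in \cite{BoP}, and we separate in space the bumps that feed different dyadic shells, as in \cite{BGG}. The interaction in \cite{BGG} is cubic. A quadratic one suffices here because $\tau$ obeys no divergence constraint.
\end{remark}

{\bf Organization of this paper.} Section \ref{sec2} collects notation and standard estimates. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}.

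\section{Preliminaries}\label{sec2}
{\bf Notation.} We write $B$ for the open unit ball, $\mathbb P$ for the Leray projector, and $(\D F)_j=\sum_i\pa_iF_{ij}$. The pairing $\la f,\phi\ra=\int f\phi\dd x$ with a scalar $\phi$ is applied entrywise. The spectrum of $f$ is the support of $\widehat f$.

Fix a smooth radial function $\vartheta$ that equals $1$ for $|\xi|\leq3/4$ and vanishes for $|\xi|\geq4/3$. Set $\dot S_j=\vartheta(2^{-j}D)$ and $\De_j=\dot S_{j+1}-\dot S_j$. The symbol of $\De_0$ vanishes unless $3/4<|\xi|<8/3$, and equals $1$ for $4/3\leq|\xi|\leq3/2$. As in \cite{BCD}, the elements of $\B^s_{p,r}$ satisfy $\|\dot S_jf\|_{L^\infty}\to0$ as $j\to-\infty$, and
$$
\|f\|_{\B^s_{p,r}}=\big\|2^{js}\|\De_jf\|_{L^p}\big\|_{\ell^r(\mathbb Z)},\qquad
\|f\|_{\LL^\rho_T(\B^s_{p,r})}=\big\|2^{js}\|\De_jf\|_{L^\rho(0,T;L^p)}\big\|_{\ell^r(\mathbb Z)}.
$$
We denote by $\mathcal C^s$ the inhomogeneous H\"older space, and we set
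$$
\|u\|_{X_T}=\sup_{0<t<T}\sqrt t\,\|u(t)\|_{L^\infty}+\sup_{x\in\R^d,\,R^2<T}\Big(R^{-d}\int_0^{R^2}\!\!\int_{B(x,R)}|u|^2\dd y\dd t\Big)^{1/2}.
$$

\begin{lemma}[see \cite{BCD,Tr}]\label{emb}
\begin{itemize}
\item[\rm(1)] $\B^{s+d/p}_{p,r}\hookrightarrow\B^{s+d/q}_{q,r'}$ for $p\leq q$ and $r\leq r'$. Also $\B^0_{d,2}\hookrightarrow L^d$.
\item[\rm(2)] $\B^{d/p}_{p,\infty}\hookrightarrow BMO$ for $p<\infty$, and $\B^0_{\infty,2}\hookrightarrow BMO$.
\item[\rm(3)] $\|\dot S_0f\|_{W^{1,\infty}}\leq C\|f\|_{\B^{-1}_{\infty,\infty}}$ and $\|f\|^2_{L^\infty}\leq C\|f\|_{\B^{-1}_{\infty,\infty}}\|f\|_{\B^1_{\infty,1}}$.
\item[\rm(4)] If $\bar f$ is the mean of $f$ on $B(x,2)$, then
$$\|f-\bar f\|_{L^2(B(x,2))}+\int_{\R^d}\frac{|f(y)-\bar f|}{(1+|x-y|)^{d+1}}\dd y\leq C\|f\|_{BMO}.$$
\end{itemize}
\end{lemma}

Let $\T F(t)=\int_0^te^{(t-s)\Delta}\mathbb P\D F(s)\dd s$. The Duhamel formula in Definition \ref{def} is
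$$u=e^{t\Delta}u_0+\T(\mu_1\tau-u\otimes u).$$

\begin{lemma}[see \cite{BCD,KT,LR}]\label{heat}
For $k=0,1$, the kernel of $\na^ke^{t\Delta}\mathbb P\D$ has mean zero and is bounded by $C(\sqrt t+|x|)^{-d-1-k}$. On the time interval $(0,1)$,
\begin{align}
&\|\T F(t)\|_{L^\infty}\leq C\int_0^t(t-s)^{-1/2}\|F(s)\|_{BMO}\dd s,\label{T1}\\
&\|\T F\|_{Y}\leq C\|F\|_{\LL^1(\B^0_{\infty,\infty})},\qquad Y:=L^\infty(\B^{-1}_{\infty,\infty})\cap\LL^2(\B^0_{\infty,\infty}),\label{T2}\\
&\|\na\T F\|_{L^{4/3}(L^2)}\leq C\|F\|_{L^{4/3}(L^2)},\label{T3}\\
&\|\T F(t)\|_{\mathcal C^{s+1}}+t^{-1/2}\|\T F(t)\|_{\mathcal C^{s}}\leq C\sup_{[0,t]}\|F\|_{\mathcal C^s}\qquad(s>0,\ s\notin\mathbb N).\label{T4}
\end{align}
Finally, $\|\T(v\otimes w)\|_{X_T}\leq C\|v\|_{X_T}\|w\|_{X_T}$, with $C$ independent of $T$.
\end{lemma}

\begin{lemma}\label{prod}
If $v\in L^2(L^\infty)\cap L^1(\B^1_{\infty,1})$ and $z\in L^2(L^\infty)\cap Y$, then
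$$\|vz\|_{\LL^1(\B^0_{\infty,\infty})}\leq C\big(\|v\|_{L^2(L^\infty)}+\|v\|_{L^1(\B^1_{\infty,1})}\big)\|z\|_Y.$$
\end{lemma}
\begin{proof}
By the location of the spectra,
$$\De_j(vz)=\sum_{|i-j|\leq2}\De_j(\dot S_{j-3}v\,\De_iz)+\sum_{i\geq j-3}\De_j(\De_iv\,\dot S_{i+6}z).$$
Use the Cauchy--Schwarz inequality in time for the first sum, and $\|\dot S_{i+6}z\|_{L^\infty}\leq C2^i\|z\|_{\B^{-1}_{\infty,\infty}}$ for the second.
\end{proof}

\begin{lemma}\label{ns}
Let $u_0\in\B^{-1}_{\infty,1}$ be divergence-free. Suppose that either $u_0=f(x_1)e_2$, or $u_0$ is small enough in $\B^{-1/2}_{2d,1}$. Then the Navier--Stokes equations $\bar u=e^{t\Delta}u_0-\T(\bar u\otimes\bar u)$ have a global solution $\bar u\in L^\infty(\B^{-1}_{\infty,1})$ that satisfies both {\rm(C1)} and {\rm(C2)}. In the first case $\bar u=e^{t\Delta}u_0$. In the second, $\bar u\in L^\infty(\B^{-1/2}_{2d,1})\cap L^1(\B^{3/2}_{2d,1})$.
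\end{lemma}
\begin{proof}
The heat flow satisfies (C1). It satisfies (C2) because
$$\|e^{s\Delta}u_0\|_{X_t}\leq C\sum_j\min\{1,2^j\sqrt t\}\,2^{-j}\|\De_ju_0\|_{L^\infty}.$$
In the first case the nonlinear term vanishes. In the second, the Picard iteration converges in the stated Besov class \cite[Chapter 5]{BCD}. By Lemma \ref{heat} it also converges in $X_t$, with $\|\bar u\|_{X_t}\leq2\|e^{s\Delta}u_0\|_{X_t}$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}
We construct and estimate the data, bound an arbitrary solution at small scales, derive the necessary condition \eqref{idea}, and show that it fails. The endpoint $(p,r)=(\infty,1)$ is treated last.

\subsection{Construction of initial data}
\begin{itemize}
\item Let $G=e_1\otimes e_2$, the gradient of the shear flow $x_1e_2$, and let $G^s=(G+G^\top)/2$. Then
$$Q(G,e_1\otimes e_1)=(\beta+1)G^s,\qquad Q(G,e_2\otimes e_2)=(\beta-1)G^s.$$
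Fix $E\in\{e_1\otimes e_1,e_2\otimes e_2\}$ such that $Q(G,E)\neq0$.

\item Take $\zeta\in C_c^\infty(B(0,2))$ with $\zeta\geq0$ and $\zeta=1$ on $B$. With $\na^\perp=(-\pa_2,\pa_1,0,\dots,0)$, set
$$U=\na^\perp\big(\tfrac12x_1^2\,\zeta(4x)\big),\quad Z=\zeta E,\quad U_j=2^jU(2^j\cdot),\quad Z_j=Z(2^j\cdot).$$
The field $U$ is divergence-free and supported in $B$, and $\na U(0)=G$.

\item The function $f_*=Q(\na U,E)_{12}$ is a nonzero element of $C_c^\infty(B)$. Let $\psi=\Delta f_*$, and take $\chi\in C_c^\infty(B)$ with $\int\chi=1$. Define the matrix-valued functionals
$$g_n(u)=\big\la\na[2^{-n}u(2^{-n}\cdot)],\psi\big\ra,\qquad m_n(\tau)=\la\tau(2^{-n}\cdot),\chi\ra.$$
The $(1,2)$ entry of $q_*:=Q(g_0(U),E)$ is $-\|\na f_*\|^2_{L^2}$. Hence $q_*\neq0$.

\item Take $h\in\mathcal S$ with $\|h\|_{L^\infty}=1$ and spectrum in $\{4/3\leq|\xi|\leq3/2\}$. For a finite set $J$ of integers $j\geq4$, let $h_J(x)=\sum_{j\in J}h(2^{-j}(x-y_j))$. If the points $y_j$ are far enough apart, then
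\begin{equation}\label{hJ}
\|h_J\|_{L^\infty}\leq2,\qquad\operatorname{supp}\widehat{h_J}\subset\{|\xi|\leq1/8\},\qquad\|\De_{-j}h_J\|_{L^\infty}=1\quad(j\in J).
\end{equation}
\end{itemize}

\noindent{\bf Initial data for $r>1$.} With $n_l=2^{2^l}$ and a small $\ep>0$, let
\begin{equation}\label{data1}
u_0=\ep\sum_{l\geq1}\frac1{l^2}U_{n_l},\qquad\tau_0=\ep\sum_{j\geq1}\frac1jZ_j.
\end{equation}
Both sums are supported in $B$ and are locally finite away from the origin. Also $\tau_0\geq0$.

\medskip\noindent{\bf Initial data for $(p,r)=(\infty,1)$.} Set $\lambda_0=1$ and, for $l\geq1$,
$$\ep_l=2^{-3^l},\qquad J_l=\{3^{l+1}+1,\dots,3^{l+1}+2^{4^l}\},\qquad\lambda_l=2^{3+\max J_l}\lambda_{l-1}.$$
With a large integer $l_0$, let
\begin{equation}\label{data2}
u_0=\sum_{l\geq l_0}\ep_l\lambda_l\sin(\lambda_lx_1)\,e_2,\qquad\tau_0=\sum_{l\geq l_0}\ep_l\,h_{J_l}(\lambda_lx)\cos(\lambda_lx_1)\,E.
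\end{equation}

\subsection{Estimation of initial data}
\begin{proposition}\label{est}
Let $1\leq p<\infty$ and $1\leq r\leq\infty$. For every sequence $c=(c_j)_{j\geq1}$ and all $n,j\geq1$,
\begin{align}
&\Big\|\sum_jc_jU_j\Big\|_{\B^{d-1}_{1,r}}+\Big\|\sum_jc_jZ_j\Big\|_{\B^d_{1,r}\cap L^p}\leq C\|c\|_{\ell^r},\label{e1}\\
&g_n(U_n)=g_0(U),\qquad|g_n(U_j)|\leq C2^{-|n-j|},\label{e2}\\
&m_n(Z_j)=E\quad(j\leq n),\qquad|m_n(Z_j)|\leq C2^{n-j}\quad(j>n),\label{e3}\\
&|m_n(\tau)|\leq Cn^{1-1/r}\|\tau\|_{\B^{d/p}_{p,r}\cap L^p}.\label{e4}
\end{align}
For $r>1$, the data \eqref{data1} have norm at most $C_r\ep$ in $\B^{d-1}_{1,1}\times\B^d_{1,r}$, hence in $\E_{q,r}$ for all $q\in[1,\infty]$. The data \eqref{data2} have norm at most $C\ep_{l_0}$ in $\E_{\infty,1}$.
\end{proposition}
\begin{proof}
A Schwartz function $f$ satisfies $2^{is}\|\De_if\|_{L^1}\leq C2^{-|i|}$ for $s\geq1$. Scaling and Young's inequality for series give the Besov bounds in \eqref{e1}. The $L^p$ bound follows from $\|Z_j\|_{L^p}=C2^{-jd/p}$.

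Next, $g_n(U_j)=g_0(U_{j-n})$. For $i\leq0$ we use $\|\na U_i\|_{L^\infty}\leq C4^i$. For $i>0$ we integrate by parts and use $\|U_i\|_{L^1}\leq C2^{-i}$. This proves \eqref{e2}. Likewise $m_n(Z_j)=m_0(Z_{j-n})$, where $Z_i=E$ on $B$ if $i\leq0$, and $\|Z_i\|_{L^1}\leq C2^{-i}$ if $i>0$. This proves \eqref{e3}.

For \eqref{e4}, we have $|m_n(\dot S_0\tau)|\leq C\|\tau\|_{L^p}$ and $|m_n(\De_j\tau)|\leq C\min\{1,2^{n-j}\}\|\De_j\tau\|_{L^\infty}$. Sum over $j\geq0$ using Bernstein's and H\"older's inequalities.

The bound for \eqref{data1} follows from \eqref{e1} and Lemma \ref{emb}. In \eqref{data2}, the $l$-th terms have spectrum in $\{\frac78\lambda_l\leq|\xi|\leq\frac98\lambda_l\}$, so they have norm at most $C\ep_l$ in $\E_{\infty,1}$.
\end{proof}

\subsection{Estimates for an arbitrary solution at small scales}
In the rest of this section, $(u,\tau)$ denotes the \emph{zoom of level $n$} of a given $\E_{p,r}$-solution, restricted to $0\leq t\leq1$, with $n$ large. It solves \eqref{ob} with $(\kappa\mu_1,\kappa\alpha)$ in place of $(\mu_1,\alpha)$, where $\kappa=4^{-n}$. All the norms in Definition \ref{def} that involve Besov spaces, $BMO$ or $X_T$ are invariant under \eqref{zoom}. Constants may depend on the given solution, but never on $n$.

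For $p=\infty$ we first compare $u$ with a Navier--Stokes flow.

\begin{proposition}\label{comp}
Let $p=\infty$ and let $u_0$ be as in Lemma \ref{ns}. Denote by $\bar u$ the zoom of the solution given there, and put $w=u-\bar u$. For large $n$,
$$\|w\|_{L^4(0,1;L^\infty)}+\sup_{x\in\R^d}\|\na w\|_{L^1(0,1;L^2(B(x,1)))}\leq C\kappa.$$
\end{proposition}
\begin{proof}
We have $w+\mathcal Lw=\kappa\mu_1\T\tau$, where $\mathcal Lz=\T(u\otimes z+z\otimes\bar u)$. By \eqref{T1}, $\T\tau$ is bounded on $(0,1)\times\R^d$, uniformly in $n$. We claim that
\begin{equation}\label{w}
\|w\|_{L^4(L^\infty)}+\|u\otimes w+w\otimes\bar u\|_{L^{4/3}(L^\infty)}\leq C\kappa.
\end{equation}

Assume (C2). Then $\|u\|_{X_1}+\|\bar u\|_{X_1}\to0$ as $n\to\infty$. By Lemma \ref{heat} and the identity $\int_0^t(t-s)^{-1/2}s^{-1/2}\dd s=\pi$, the operator $\mathcal L$ has norm at most $1/2$ both on $X_1$ and on its subspace $L^\infty((0,1)\times\R^d)$. Since $w\in X_1$, it is given by the Neumann series, so $|w|\leq C\kappa$. As $t^{-1/2}\in L^{4/3}(0,1)$, we obtain \eqref{w}.

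Assume (C1). By Lemma \ref{emb}(3), $u$ and $\bar u$ tend to zero in $L^2(L^\infty)\cap L^1(\B^1_{\infty,1})$ as $n\to\infty$. By \eqref{T1} and the Hardy--Littlewood--Sobolev inequality, $\mathcal L$ has norm at most $1/2$ on $L^4(L^\infty)$. Hence there is $w^*$ with $w^*+\mathcal Lw^*=\kappa\mu_1\T\tau$ and $\|w^*\|_{L^4(L^\infty)}\leq C\kappa$. The difference $z=w-w^*$ lies in $L^2(L^\infty)$ and satisfies $z=-\mathcal Lz$. Since $u\otimes z+z\otimes\bar u\in L^1(L^\infty)$, estimate \eqref{T2} shows that $z\in Y$. Then \eqref{T2} and Lemma \ref{prod} give $\|z\|_Y\leq\frac12\|z\|_Y$ for large $n$. Thus $w=w^*$, and \eqref{w} follows from H\"older's inequality.

In both cases $w=\T F$ with $\|F\|_{L^{4/3}(BMO)}\leq C\kappa$. Fix $x$. Subtracting from $F(s)$ its mean on $B(x,2)$ does not change $\T F$. Split the result into the parts inside and outside $B(x,2)$. Estimate the inner part by \eqref{T3}, and the outer part by the kernel bound of Lemma \ref{heat} with $k=1$. By Lemma \ref{emb}(4), both contribute at most $C\kappa$ to $\|\na w\|_{L^1(0,1;L^2(B(x,1)))}$.
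\end{proof}

We now set
$$m(t)=\la\tau(t),\chi\ra,\qquad g(t)=\la\na u(t),\psi\ra,\qquad\sigma=\tau-m.$$
The functions $m$ and $g$ are continuous, with $m(0)=m_n(\tau_0)$ and $g(0)=g_n(u_0)$. Put $q=\max\{p,2d\}$ if $p<\infty$ and $q=2d$ if $p=\infty$, and let
$$\gamma=\frac d{2q}\in\Big(0,\frac14\Big].$$

\begin{proposition}\label{local}
If $p=\infty$, assume that $u_0$ is small enough in $\B^{-1/2}_{2d,1}$. For large $n$ and $0<t\leq1$,
\begin{align}
&\|\sigma\|_{L^\infty(0,1;L^2(B))}+\|u\|_{L^\infty(0,1;\B^{-1}_{\infty,\infty})}\leq C,\label{h1}\\
&\int_0^t\|u(s)\|^2_{L^2(B)}\dd s\leq Ct^\gamma,\label{h2}\\
&\|\na\tau\|_{L^\infty(0,1;L^2(B))}\leq C\quad\text{in case {\rm(A)}},\qquad\|\na u\|_{L^1(0,1;L^2(B))}\leq C\quad\text{otherwise}.\label{h3}
\end{align}
\end{proposition}
\begin{proof}
In all cases $\tau$ is bounded in $L^\infty(BMO)$, so \eqref{h1} follows from Lemma \ref{emb}.

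{\bf Case (A).} It is enough to apply the inequality $\|f\|_{L^2(B)}\leq C\|f\|_{\B^{d/p-1}_{p,r}}$ to $f=u$ and $f=\na\tau$. If $p\leq d$ and $r\leq2$, this inequality follows from the embedding into $L^d$. Otherwise $p_1=\max\{p,2\}<d$. Then $\dot S_0f$ is bounded, and $\|\De_jf\|_{L^{p_1}}\leq C2^{-j(d/p_1-1)}\|f\|_{\B^{d/p-1}_{p,r}}$ is summable over $j\geq0$.

{\bf Case (B).} The part $\dot S_0u$ is bounded in $L^\infty(W^{1,\infty})$. For $j\geq0$, Bernstein's inequality gives
$$\|\De_ju\|_{L^\infty(L^q)}\leq C2^{j(1-d/q)},\qquad\|\De_ju\|_{L^1(L^q)}\leq C2^{-j(1+d/q)}.$$
The second bound implies \eqref{h3}. Define $\rho>2$ by $2/\rho=1-\gamma$. Interpolation gives
$$\|\De_ju\|_{L^\rho(L^q)}\leq C2^{j(1-d/q-2/\rho)}=C2^{-j\gamma}.$$
So $u$ is bounded in $L^\rho(0,1;L^2(B))$, and H\"older's inequality in time yields \eqref{h2}.

{\bf Case (C).} Write $u=\bar u+w$. The argument of case (B) applies to $\bar u$ by Lemma \ref{ns}. Proposition \ref{comp} handles $w$, since $\int_0^t\|w\|^2_{L^\infty}\dd s\leq t^{1/2}\|w\|^2_{L^4(L^\infty)}$.
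\end{proof}

\subsection{A necessary condition for solvability}
\begin{proposition}\label{key}
Suppose that \eqref{ob} has an $\E_{p,r}$-solution with data $(u_0,\tau_0)$ on some time interval. If $p=\infty$, suppose also that $u_0$ is small enough in $\B^{-1/2}_{2d,1}$. Then, with $\theta=1/(1+\gamma)<1$,
\begin{equation}\label{nec}
\sup_{n\geq1}\frac{|Q(g_n(u_0),m_n(\tau_0))|}{(1+|m_n(\tau_0)|)^\theta}<\infty.
\end{equation}
\end{proposition}
\begin{proof}
It suffices to consider large $n$. Put $M=1+|m(0)|$.

{\bf Step 1: the stress equation.} Test it against $\phi\in\{\chi,\psi\}$ and insert $\tau=m+\sigma$. Since $\int u\cdot\na\phi\dd x=0$, we find
\begin{align}\label{test}
&\la\tau(t)-\tau(0),\phi\ra+\int_0^t\Big(Q(\la\na u,\phi\ra,m)+\kappa\alpha\la1,\phi\ra m\Big)\dd s\nonumber\\
&\qquad=\int_0^t\Big(\la\sigma,u\cdot\na\phi\ra-\la Q(\na u,\sigma),\phi\ra-\kappa\alpha\la\sigma,\phi\ra+\mu_2\la\mathbb D(u),\phi\ra\Big)\dd s.
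\end{align}
By Proposition \ref{local}, the right side is bounded by a constant for $0\leq t\leq1$. For the term containing $Q$ in case (A), we use the definition of the product, which gives
$$|\la Q(\na u,\sigma),\phi\ra|\leq C\|u\|_{L^2(B)}\big(\|\sigma\|_{L^2(B)}+\|\na\tau\|_{L^2(B)}\big).$$
By \eqref{h1}, we also have $|\la\na u(t),\phi\ra|\leq C$.

Take $\phi=\chi$. Then \eqref{test} gives $|m(t)-m(0)|\leq C+C\int_0^t|m|\dd s$, and Gronwall's lemma yields
\begin{equation}\label{m}
|m(t)|\leq CM,\qquad|m(t)-m(0)|\leq C(1+tM).
\end{equation}
Now take $\phi=\psi$, which has mean zero. Then $\la\tau(t),\psi\ra=\la\sigma(t),\psi\ra$ is bounded for almost every $t$, and by continuity for every $t\in[0,1]$. Therefore
\begin{equation}\label{int}
\Big|\int_0^tQ(g(s),m(s))\dd s\Big|\leq C.
\end{equation}

{\bf Step 2: the momentum equation.} The fields
$$\Phi^{ij}=(\pa_i\Delta f_*)e_j-\na\pa_i\pa_jf_*$$
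belong to $C_c^\infty(B)$ and are divergence-free. Since $\D u=0$ and $\psi=\Delta f_*$, we have $g_{ij}=-\int u\cdot\Phi^{ij}\dd x$. Test the momentum equation against $\Phi^{ij}$. The pressure and the constant matrix $m$ drop out, so by \eqref{h1} and \eqref{h2},
\begin{equation}\label{g}
|g(t)-g(0)|\leq C\int_0^t\Big(1+\|u\|^2_{L^2(B)}+\kappa\|\sigma\|_{L^2(B)}\Big)\dd s\leq Ct^\gamma.
\end{equation}

{\bf Step 3: choice of the time.} From \eqref{m}, \eqref{g} and $|g|\leq C$, we get
$$|Q(g(s),m(s))-Q(g(0),m(0))|\leq C(1+s^\gamma M),\qquad0\leq s\leq1.$$
Together with \eqref{int}, this gives
$$t\,|Q(g(0),m(0))|\leq C(1+t^{1+\gamma}M),\qquad0<t\leq1.$$
Choosing $t=M^{-\theta}$ proves \eqref{nec}.
\end{proof}

\subsection{Non-existence for $r>1$}
{\bf Proof of (i).} Consider the data \eqref{data1}, with $\ep$ so small that Lemma \ref{ns} applies. By \eqref{e2} and \eqref{e3}, as $l\to\infty$,
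$$g_{n_l}(u_0)=\ep\,l^{-2}\big(g_0(U)+o(1)\big),\qquad m_{n_l}(\tau_0)=\ep\,(\ln n_l)E+O(1).$$
Since $\ln n_l=2^l\ln2$ and $q_*\neq0$, the quotient in \eqref{nec} at $n=n_l$ is at least $c\,l^{-2}2^{(1-\theta)l}$ for large $l$. This is unbounded. By Proposition \ref{key}, there is no $\E_{p,r}$-solution, for any $p\in[1,\infty]$.

\medskip\noindent{\bf Proof of (ii).} Let $\delta=1-1/r>0$. For $K\in\mathbb N$, the set
$$\mathcal N_K=\big\{(u_0,\tau_0)\in\E^*_{p,r}:\ |Q(g_n(u_0),m_n(\tau_0))|\leq Kn^{\theta\delta}\ \text{ for all }n\geq1\big\}$$
is closed. By \eqref{nec} and \eqref{e4}, every datum that has a solution lies in some $\mathcal N_K$. It remains to show that $\mathcal N_K$ has empty interior.

Suppose that $\mathcal N_K$ contains a ball centered at $(u_0,\tau_0)$, and put $W_n=n^{-1/r}\sum_{j=1}^nZ_j$. By \eqref{e1}, the pairs $(U_n,W_n)$ are bounded in $\E^*_{p,r}$. So there is $\eta>0$, independent of $n$, such that the four points $(u_0\pm\eta U_n,\ \tau_0\pm\eta W_n)$ lie in $\mathcal N_K$. Add the four values of $Q(g_n(\cdot),m_n(\cdot))$, each multiplied by the product of its two signs. By bilinearity, \eqref{e2} and \eqref{e3}, we obtain
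$$4\eta^2n^\delta|q_*|\leq4Kn^{\theta\delta}\qquad\text{for all }n.$$
This is impossible, because $\theta<1$. The same proof works in $H^{d/2-1}\times H^{d/2}$, since $U_n$ is bounded in $L^2$.

\subsection{Non-existence for $(p,r)=(\infty,1)$}
Suppose that the data \eqref{data2} have an $\E_{\infty,1}$-solution. By weak continuity in time, the norms $\|\tau(t)\|_{L^\infty}$ and $\|\tau(t)\|_{\B^0_{\infty,1}}$ are bounded by a constant at \emph{every} time. Take $l$ large, and zoom at the level $n$ for which $2^n=\lambda_l$. The choice of parameters gives
\begin{equation}\label{par}
\kappa\leq\ep_l^3,\qquad\frac{\lambda_{l-1}}{\lambda_l}\leq2^{-j-3}\leq2^{-j}\leq\ep_l^3\quad(j\in J_l),\qquad\sum_{i>l}\ep_i\leq2\ep_l^3.
\end{equation}

With $\Lambda_i=\lambda_i/\lambda_l$, the zoomed Navier--Stokes flow is
$$\bar u=\sum_{i\geq l_0}\ep_i\Lambda_ie^{-\Lambda_i^2t}\sin(\Lambda_ix_1)\,e_2.$$
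In $L^1(0,1;W^{1,\infty})$, the $i$-th term has norm at most $2\ep_i\Lambda_i$ if $i<l$, and at most $2\ep_i$ if $i>l$. Hence, by \eqref{par} and Proposition \ref{comp},
$$u=\ep_le^{-t}\sin x_1\,e_2+v,\qquad\sup_x\|v\|_{L^1(0,1;H^1(B(x,1)))}\leq C\ep_l^3.$$
Since $\tau$ is bounded, the stress equation becomes
\begin{equation}\label{shear}
\pa_t\tau=-\ep_le^{-t}\Big(\pa_2(\tau\sin x_1)+\big(Q(G,\tau)-\mu_2G^s\big)\cos x_1\Big)+\D R_1+R_0.
\end{equation}
Here $R_1=-v\otimes\tau$ and $R_0=\mu_2\mathbb D(v)-Q(\na v,\tau)-\kappa\alpha\tau$. Both have norm at most $C\ep_l^3$ in $L^1((0,1)\times B(x,1))$, uniformly in $x$.

Fix $j\in J_l$, and let $\Psi$ be any translate of the kernel of $\De_{-j}$. Both $\phi=\Psi$ and $\phi=\Psi\cos x_1$ satisfy
$$\sum_{k\in\mathbb Z^d}\|\phi\|_{W^{1,\infty}(k+[0,1]^d)}\leq C,$$
uniformly in $j$ and in the translation. So when \eqref{shear} is tested against $\phi$ and integrated in time, $R_0$ and $R_1$ contribute $O(\ep_l^3)$.

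Set $y(t)=\De_{-j}(\tau(t)\cos x_1)$. Testing against $\Psi\cos x_1$ gives
$$\|y(t)-y(0)\|_{L^\infty}\leq C(t\ep_l+\ep_l^3).$$
The $i$-th term of $\tau(0)$ has spectrum in $\{\frac78\Lambda_i\leq|\xi|\leq\frac98\Lambda_i\}$. From this, \eqref{par} and \eqref{hJ}, we find
$$\De_{-j}\tau(0)=0,\qquad y(0)=\tfrac12\ep_l\,(\De_{-j}h_{J_l})E.$$
Now test against $\Psi$. We have $\De_{-j}\cos x_1=0$ and $\|\De_{-j}\pa_2(\tau\sin x_1)\|_{L^\infty}\leq C2^{-j}\leq C\ep_l^3$. Therefore, in $L^\infty$,
\begin{align*}
\De_{-j}\tau(t)&=-\ep_l\int_0^te^{-s}Q(G,y(s))\dd s+O(\ep_l^3)\\
&=-\tfrac12\ep_l^2(1-e^{-t})(\De_{-j}h_{J_l})\,Q(G,E)+O(t^2\ep_l^2+\ep_l^3).
\end{align*}
Fix a small $t_0>0$, independent of $l$ and $j$. For large $l$ we obtain $\|\De_{-j}\tau(t_0)\|_{L^\infty}\geq c\ep_l^2$ for all $j\in J_l$. Hence
$$\|\tau(t_0)\|_{\B^0_{\infty,1}}\geq c\,2^{4^l}4^{-3^l}\longrightarrow\infty\qquad(l\to\infty).$$
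The zoom preserves this norm, so we have reached a contradiction. Theorem \ref{th1} is proved.\hfill$\square$

\section{Proof of Theorem \ref{th2}}\label{sec4}
\subsection{A uniform expansion of smooth solutions}
\begin{proposition}\label{taylor}
For every $A\geq1$ there are $t_*,C_*>0$ with the following property. Let $\mu_1,\mu_2,\alpha\in[0,A]$, and let $(u_0,\tau_0)$ be Schwartz data with $\|(u_0,\tau_0)\|_{W^{4,\infty}}\leq A$. Then the smooth solution of \eqref{ob} exists on $[0,t_*]$ and satisfies
$$\|\tau(t)-\tau_0-tP_0\|_{L^\infty}\leq C_*t^2,$$
where $P_0=-u_0\cdot\na\tau_0-Q(\na u_0,\tau_0)-\alpha\tau_0+\mu_2\mathbb D(u_0)$.
\end{proposition}
\begin{proof}
By the classical Sobolev theory (see \cite{CM}), there is a unique maximal solution that is continuous in time with values in every $H^s$. It continues as long as $\|\na u\|_{L^\infty}+\|\tau\|_{L^\infty}$ stays bounded, as the following energy inequality shows:
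$$\frac{\mathrm d}{\mathrm dt}\|(u,\tau)\|^2_{H^s}+\|\na u\|^2_{H^s}\leq C\big(1+\|\na u\|_{L^\infty}+\|\tau\|^2_{L^\infty}\big)\|(u,\tau)\|^2_{H^s}.$$
Let $a(t)=\sup_{[0,t]}\|u\|_{\mathcal C^{7/2}}$ and $b(t)=\sup_{[0,t]}\|\tau\|_{\mathcal C^{5/2}}$, for $t\leq1$. We use \eqref{T4} for $u$. For $\tau$ we use the algebra property of $\mathcal C^{5/2}$ and the transport estimate \cite[Theorem 3.14]{BCD}
$$\|f(t)\|_{\mathcal C^{5/2}}\leq Ce^{Cta}\Big(\|f(0)\|_{\mathcal C^{5/2}}+\int_0^t\|\pa_sf+u\cdot\na f\|_{\mathcal C^{5/2}}\dd s\Big).$$
As long as $ta\leq1$ and $\sqrt t\,a^2\leq1$, these estimates and Gronwall's lemma give
$$b\leq C(1+ta)\leq C_1,\qquad a\leq C(1+b+\sqrt t\,a^2)\leq C_2,$$
with constants depending only on $A$ and $d$. By continuity, these bounds hold up to a time $t_*=t_*(A,d)$, and so the solution exists on $[0,t_*]$.

The operator $\mathbb P\D$ maps $\mathcal C^{5/2}$ to $\mathcal C^{3/2}$. The equations therefore bound $\pa_tu$ and $\pa_t\tau$ in $\mathcal C^{3/2}$. Differentiating the stress equation in time then bounds $\pa_t^2\tau$ in $L^\infty$. Taylor's formula concludes the proof.
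\end{proof}

\subsection{Norm inflation for $r>1$}
Let $H_n=\sum_{j=1}^nj^{-1}$ and $\eta_n=H_n^{-1/4}$, and take
$$u_0^n=\eta_nU_n,\qquad\tau_0^n=\eta_n\sum_{j=1}^n\frac1jZ_j.$$
By \eqref{e1}, these data tend to zero in $\B^{d-1}_{1,1}\times\B^d_{1,r}$.

Apply the zoom of level $n$, and then divide the stress by $M_n=\eta_nH_n=H_n^{3/4}$. The new pair $(u,\tau)$ solves \eqref{ob} with $(\mu_1,\mu_2,\alpha)$ replaced by the bounded parameters $(4^{-n}M_n\mu_1,\ \mu_2/M_n,\ 4^{-n}\alpha)$. Its data are
$$u(0)=\eta_nU,\qquad\tau(0)=H_n^{-1}\sum_{j=1}^n\frac1jZ_{j-n}.$$
They are bounded in $W^{4,\infty}$, so Proposition \ref{taylor} applies uniformly in $n$. On $B$ we have $\tau(0)=E$. Hence
$$\la\tau(0),\psi\ra=0,\qquad\la P_0,\psi\ra=-\eta_nq_*+\eta_nM_n^{-1}\mu_2\la\mathbb D(U),\psi\ra=-\eta_n(q_*+o(1)).$$
At the time $t=c\eta_n$, with $c>0$ small and fixed, we get $|\la\tau(t),\psi\ra|\geq c'\eta_n^2$. Since $\psi$ is a test function with mean zero, $|\la f,\psi\ra|\leq C\|f\|_{\B^0_{\infty,\infty}}$. In the original variables, with $T_n=c\eta_n4^{-n}$, this gives
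$$\|\tau^n(T_n)\|_{\B^0_{\infty,\infty}}\geq c''M_n\eta_n^2=c''H_n^{1/4}\longrightarrow\infty.$$
Since $\B^{d/p}_{p,r}\hookrightarrow\B^0_{\infty,\infty}$, the case $r>1$ is proved.

\subsection{Norm inflation for $(p,r)=(\infty,1)$}
Take $\Theta\in\mathcal S$ with $\Theta(0)=1$ and spectrum in $\{|\xi|\leq1/8\}$. Let $\eta_n=n^{-1/5}$ and $J=\{j_0+1,\dots,j_0+n\}$, where $j_0\geq3$. For $L\geq1$, we define $(u_0^n,\tau_0^n)$ by prescribing its zoom of level $n$:
$$u(0)=-\eta_n\na^\perp\big(\Theta(x/L)\cos x_1\big),\qquad\tau(0)=\eta_nh_J(x)\cos x_1\,E.$$
These Schwartz functions have spectrum in $\{7/8\leq|\xi|\leq9/8\}$. Their norms in $\E_{\infty,1}$ and in $W^{4,\infty}$ are thus at most $C\eta_n$, uniformly in $j_0$ and $L$. In particular, Proposition \ref{taylor} applies uniformly.

For $j\in J$, the operator $\De_{-j}$ annihilates $\tau(0)$ and the linear terms of $P_0$. The transport term equals $\D(u(0)\otimes\tau(0))$, so its image under $\De_{-j}$ is $O(2^{-j_0}\eta_n^2)$ in $L^\infty$. Next,
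$$\na u(0)=\eta_n\big(\Theta(x/L)\cos x_1\,G+O(1/L)\big),$$
and $\Theta(\cdot/L)h_J\to h_J$ uniformly as $L\to\infty$. Since $\De_{-j}(h_J\cos^2x_1)=\frac12\De_{-j}h_J$, we obtain from \eqref{hJ}
$$\|\De_{-j}P_0\|_{L^\infty}\geq\eta_n^2\Big(\tfrac12|Q(G,E)|-C2^{-j_0}-o_{L\to\infty}(1)\Big).$$
Fix $j_0$ large, independently of $n$, and then take $L=L(n)$ large. The right side is then at least $\frac14|Q(G,E)|\eta_n^2$.

At the time $t=c\eta_n^2$, with $c>0$ small and fixed, Proposition \ref{taylor} gives $\|\De_{-j}\tau(t)\|_{L^\infty}\geq c'\eta_n^4$ for all $j\in J$. With $T_n=c\eta_n^24^{-n}$, it follows that
$$\|\tau^n(T_n)\|_{\B^0_{\infty,1}}\geq c'n\eta_n^4=c'n^{1/5}\longrightarrow\infty.$$
Theorem \ref{th2} is proved.\hfill$\square$

\section{Proof of Theorem \ref{th3}}\label{sec5}
The equation for $b$ in \eqref{mhd} has the form of the stress equation, with $\alpha=\mu_2=0$ and the bilinear map $Q(\na u,b)=-(\na u)^\top b$. We repeat Sections 3.1--3.5 for $p<\infty$, with two changes.

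First, we take $E=e_1$, so that $Q(G,E)=-e_2\neq0$. We set $Z=-\na^\perp(x_2\zeta)$ and let $f_*$ be the second component of $Q(\na U,E)$. The field $Z$ is divergence-free, belongs to $C_c^\infty(B(0,2))$, and equals $E$ on $B$. Again $q_*\neq0$. Estimates \eqref{e1}--\eqref{e4}, cases (A) and (B) of Proposition \ref{local}, and Step 1 of the proof of Proposition \ref{key} are unchanged.

Second, the forcing term in the zoomed momentum equation is now $\kappa\D(b\otimes b)$. By \eqref{h1} and \eqref{m}, its contribution to the integrand in \eqref{g} is at most
$$C\kappa\|b\|^2_{L^2(B)}\leq C4^{-n}M^2.$$
Since $b_0\in BMO$, we have $|m_{j+1}(b_0)-m_j(b_0)|\leq C$ for all $j$, and hence $M\leq Cn$. The contribution is therefore bounded, and \eqref{g} still holds.

This proves \eqref{nec} for \eqref{mhd}. The proofs of (i) and (ii) in Section 3.5 use only \eqref{nec}, Proposition \ref{est} and $q_*\neq0$, so they apply as they stand.\hfill$\square$

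\end{document}
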